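\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wt}{\widetilde}

\title[Cherednik kernels from a first order recurrence]
{Cherednik kernels for nonreduced root systems\\ from a first order recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main theorems of Stokman's paper on difference
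Fourier transforms for nonreduced root systems. In the first part we show that
the Macdonald-Koornwinder polynomials are a topological basis of the analytic
functions on the complex torus. Existence and uniqueness of the Cherednik
kernels then reduce to a first order recurrence, and their duality and
polynomial reduction follow in a few lines. In the second part we deduce the
inversion and Plancherel formulas for the nonsymmetric Askey-Wilson function
transform. No orthogonality relation, summation formula or integral evaluation
is assumed.
\end{abstract}
\maketitle

\noindent
{\bf Contents.}
\begin{enumerate}
\item[{\S 1}] Introduction.
\item[{\S 2}] The double affine Hecke algebra.
\item[{\S 3}] Expansions of analytic functions.
\item[{\S 4}] The Cherednik kernels.
\item[{\S 5}] The Askey-Wilson function transform.
\end{enumerate}

\section{Introduction}

The exponential $e^{\gamma x}$ turns differentiation in either variable into
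multiplication by the other. To see that there is exactly one entire kernel
with this property, up to a scalar, one expands in a double power series. The
equations force the series to be diagonal and impose a first order recurrence
on its coefficients. We show that the same argument works when the Weyl
algebra is replaced by the double affine Hecke algebra of type $C^\vee C_n$.

The kernels in question were found by Cherednik \cite{C1} for reduced root
systems. Stokman \cite{St3} constructed them in the nonreduced case, building
on work of Noumi \cite{N} and Sahi \cite{Sa}. He proved that they are
characterized by their transformation behaviour, that they are self-dual, and
that they interpolate the Macdonald-Koornwinder polynomials in the degree
\cite[Thms.~5.17, 6.2, 6.9]{St3}. In rank one he went on to prove inversion
and Plancherel formulas \cite[Thms.~8.13, 8.16]{St3} for a nonsymmetric
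version of the Askey-Wilson function transform of \cite{KS}. These five
theorems are reproved here in the same generality, as Theorems \ref{existence},
\ref{reduction} and \ref{inversion}. The later work known to us, such as
\cite{St4}, \cite{KM} and \cite{Ag}, starts from the series obtained in
\cite{St2} and \cite{St3}. See \cite{C4} for the reduced case.

In \cite{St3} the two kernels are obtained from two auxiliary transforms, by
means of the biorthogonality relations and the quadratic norms of the
polynomials. Convergence rests on estimates which fill an appendix. That the
kernels can be normalized is deduced from van Diejen's multiple
${}_6\phi_5$ sum \cite{vD}, and the polynomial reduction requires two further
transforms.

All of this can be replaced by one observation. The operators which create the
polynomials from the constant $1$ contain no $q$-shifts. They are therefore
bounded for suitable supremum norms, and they are also bounded for weighted
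$\ell^1$-norms of the expansion coefficients. Hence every analytic function
has a unique expansion in the polynomials (Proposition \ref{basis}). Comparing
coefficients now gives existence and uniqueness of the kernel together. The
normalizing constant is nonzero because expansions are unique. The polynomial
reduction holds because both sides obey the same recursion. The kernel for the
inverted parameters is the image of the first kernel under an explicit
operator.

Several ingredients are borrowed. The shape of the series is due to Cherednik
\cite{C1}, and the creation operators are a form of the intertwiners of
\cite{C2} and \cite{Sa}. Conjugation by the Gaussian, the use of Liouville's
theorem, and the idea of bounding the polynomials by a recursion are taken
from \cite{St3}. Passing from two-sided estimates to a basis is classical in
the theory of basic sets of polynomials \cite{W}. In rank one we keep the plan
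of \cite[\S 8]{St3}: transform two Gaussians, identify an elliptic function
from two special values, and apply Fubini's theorem. There we save the
extension of the polynomial transform \cite[\S 7]{St3}, the parameter
symmetries of the kernel, and the appeal to the $q$-Macdonald-Mehta integral
of \cite{St2}, which we evaluate by a functional equation in the manner of
Askey \cite{As}.

Section 2 contains the algebraic facts that we quote (Theorems \ref{daha} and
\ref{poly}), all of which are also quoted in \cite{St3}. Section 3 proves the
expansion theorem. Section 4 treats the kernels in arbitrary rank, and Section
5 the transform in rank one.

\section{The double affine Hecke algebra}

\subsection{Parameters and operators}
Let $\alpha=(t_0,u_0,t_n,u_n,t,q^{1/2})$ with $0<q^{1/2}<1$ and $0<t\leq 1$,
and put $t_i=t$ for $0<i<n$. We take $t_0,u_0,t_n,u_n\in\CC^\times$ generic, in
the sense that no nontrivial Laurent monomial in them lies in
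$\pm q^{\ZZ/2}t^{\ZZ}$. The involution $\sigma$ exchanges $t_0$ and $u_n$, the
involution $\tau$ exchanges $t_0$ and $u_0$, and $\ddagger$ inverts all six
parameters. Used as sub- or superscripts they indicate a change of parameters,
read from left to right: $\alpha_{\sigma\tau}=(\alpha_\sigma)_\tau$. We put
\[
a=t_nu_n,\qquad b=-t_n/u_n,\qquad c=q^{1/2}t_0u_0,\qquad d=-q^{1/2}t_0/u_0,
\]
so that $\tau$ replaces $d$ by $q/d$. We write $\NN=\{0,1,\ldots\}$ and
$(y_1,\ldots,y_k)_\infty=\prod_i\prod_{l\in\NN}(1-q^ly_i)$.

The affine Weyl group $\cW=\langle r_0,\ldots,r_n\rangle$ acts on
$(\CC^\times)^n$ and on $\Lambda=\ZZ^n$. For $0<i<n$ the reflection $r_i$
exchanges the coordinates $i$ and $i+1$, while
\[
r_0:\ x_1\mapsto q/x_1,\ \ \lambda_1\mapsto-1-\lambda_1,\qquad\quad
r_n:\ x_n\mapsto 1/x_n,\ \ \lambda_n\mapsto-\lambda_n .
\]
The stabilizer of $0\in\Lambda$ is $W_0=\langle r_1,\ldots,r_n\rangle$.
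Let $\cA\subset\cO$ be the Laurent polynomials and the analytic functions on
$(\CC^\times)^n$. Both are preserved by the operators
\[
T_j=t_j+t_j^{-1}c_j(x)(r_j-1)\qquad (0\leq j\leq n),
\]
where $(r_jf)(x)=f(r_jx)$ and, for $0<i<n$,
\[
c_0=\frac{(1-c/x_1)(1-d/x_1)}{1-q/x_1^2},\quad
c_i=\frac{1-t^2x_i/x_{i+1}}{1-x_i/x_{i+1}},\quad
c_n=\frac{(1-ax_n)(1-bx_n)}{1-x_n^2}.
\]
Note that $T_jf=t_jf$ if and only if $r_jf=f$. The double affine Hecke algebra
$\cH$ is the algebra of operators generated by the $T_j$ and $\cA$. Put
\[
U=T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1,\qquad Y_1=UT_0,\qquad
Y_{i+1}=T_i^{-1}Y_iT_i^{-1}.
\]

\begin{thm}[\cite{N}, \cite{Sa}]\label{daha}
{\bf a)} The $T_j$ satisfy the braid relations of $\cW$ and
$T_j-T_j^{-1}=t_j-t_j^{-1}$. Moreover $x_{i+1}=T_ix_iT_i$ for $0<i<n$.\\
{\bf b)} There is an anti-isomorphism $\psi:\cH\to\cH_\sigma$ with
$\psi(T_i)=T_i^\sigma$, $\psi(Y_i)=x_i^{-1}$ and
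$\psi(x_i)=(Y_i^\sigma)^{-1}$ for $1\leq i\leq n$.
\end{thm}

The creation operators mentioned in the introduction are
\[
V_0=x_1^{-1}U^{-1},\qquad V_i=T_i\quad(1\leq i\leq n).
\]
They do not involve $r_0$, $t_0$ or $u_0$, and they commute with
multiplication by $W_0$-invariant functions. By Theorem \ref{daha},
\begin{equation}\label{psi}
\psi(V_j)=T_j^\sigma,\qquad \psi(T_j)=V_j^\sigma\qquad(0\leq j\leq n),
\end{equation}
and hence $V_0-V_0^{-1}=u_n-u_n^{-1}$. Each $x_i^{\pm1}$ is a product of
operators $V_j^{\pm1}$. In particular the $T_j$ and $V_j$ generate $\cH$.

\subsection{The Macdonald-Koornwinder polynomials}
For $\lambda_1\geq\cdots\geq\lambda_n\geq0$ define $v_\lambda\in(\CC^\times)^n$
by $v_{\lambda,i}^{-1}=t_0t_nt^{2(n-i)}q^{\lambda_i}$. For $\mu\in W_0\lambda$
put $v_\mu=wv_\lambda$, with $w\in W_0$ the shortest element such that
$w\lambda=\mu$. These points are distinct. In the notation of \cite{St3} we
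have $v_\lambda=s_\lambda^{-1}$, and $E_\lambda$ below is $E(s_\lambda;\cdot)$.

\begin{thm}[\cite{Sa}, \cite{St1}; \cite{NS} for $n=1$]\label{poly}
{\bf a)} If $r_j\lambda\neq\lambda$, then $v_{r_j\lambda}=r_jv_\lambda$.\\
{\bf b)} There is a basis $\{E_\lambda\}_{\lambda\in\Lambda}$ of $\cA$ with
$Y_iE_\lambda=v_{\lambda,i}^{-1}E_\lambda$, $E_\lambda(v_0^\sigma)=1$ and
$E_0=1$.\\
{\bf c)} \textup{(}\cite[Prop.~7.8]{St1}\textup{)} For $0\leq j\leq n$,
\begin{equation}\label{pieri}
V_jE_\lambda=t_j^\sigma E_\lambda+
(t_j^\sigma)^{-1}c_j^\sigma(v_\lambda)\bigl(E_{r_j\lambda}-E_\lambda\bigr).
\end{equation}
\end{thm}

We add two elementary observations. Put $|\lambda|=\sum_i|\lambda_i|$.

\smallskip
\noindent{\bf (A)} {\it The numbers $c_j^\sigma(v_\lambda)$ are bounded, and
those with $r_j\lambda\neq\lambda$ are bounded away from zero.}
Indeed, by the formulas above they are finite, and nonzero if
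$r_j\lambda\neq\lambda$. Now $c_j^\sigma$ is a rational function of one
monomial, with finite nonzero limits at $0$ and $\infty$. The values of this
monomial at the $v_\lambda$ lie in finitely many cosets of $q^{\ZZ}$, so they
accumulate only at $0$ and $\infty$.

\smallskip
\noindent{\bf (B)} {\it One can pass from $0$ to $\lambda$ in $O(|\lambda|)$
steps $\mu\mapsto r_j\mu\neq\mu$, in such a way that the values of $\mu_1$ at
the steps with $j=0$ are $0,1,\ldots,|\lambda_i|-1$, for $i=1,\ldots,n$ in
turn.}
Indeed, to raise the modulus of a coordinate by one, use $W_0$ to move it to
the first place and make it nonnegative, and then apply $r_0$. Finish with an
element of $W_0$.

\smallskip
Thus \eqref{pieri} determines all $E_\lambda$ from $E_0$ without division by
zero. For this reason Theorem \ref{poly}, which the references state for
generic $q$ and $t$, specializes to our parameters and to their inverses.

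\subsection{The Gaussian}
The Gaussian is the $W_0$-invariant function
$G=\prod_i(dx_i,d/x_i)_\infty^{-1}$. We mostly use
$G_\tau=\prod_i(qx_i/d,q/dx_i)_\infty^{-1}$.

\begin{lem}\label{gauss}
{\bf a)} $G_\tau T_0^\tau G_\tau^{-1}=q^{-1/2}x_1T_0^{-1}$.\\
{\bf b)} Let $y^2\notin q^{\ZZ}$. If $f$ is a $\cW$-invariant meromorphic
function such that $f\prod_i(yx_i,y/x_i)_\infty$ is analytic, then $f$ is
constant.
\end{lem}
\begin{proof}
{\bf a)} We have $T_0^{-1}=t_0^{-1}(1+c_0(r_0-1))$ and
\[
\frac{r_0G_\tau}{G_\tau}=\frac{1-q/dx_1}{1-x_1/d}=1-\frac{1-q/x_1^2}{1-d/x_1}.
\]
By the first expression, the coefficient of $r_0$ on both sides is
$q^{-1/2}t_0^{-1}x_1c_0$. By the second, both sides send $G_\tau$ to
$u_0G_\tau$. So they are equal.\\
{\bf b)} As a function of any one variable, $f$ is $q$-periodic with poles in
$(yq^{\NN})^{\pm1}$. This set contains no full coset of $q^{\ZZ}$. Hence there
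are no poles, and Liouville's theorem applies.
\end{proof}

\section{Expansions of analytic functions}

Call a family of numbers $(f_\lambda)$ indexed by a lattice {\it rapidly
decreasing} if $\sum_\lambda|f_\lambda|R^{|\lambda|}<\infty$ for all $R>1$.
Let $\Gamma_R$ be the union of the $W_0$-images of the torus
$\{x:|x_i|=R^{\,i},\ 1\leq i\leq n\}$, and put $\|f\|_R=\max_{\Gamma_R}|f|$.
If $f=\sum_\mu\hat f_\mu x^\mu\in\cO$, then Cauchy's estimate on the torus
$|x_i|=R^{\pm i}$, with the signs of the $\mu_i$, gives
\begin{equation}\label{cauchy}
|\hat f_\mu|\leq R^{-|\mu|}\|f\|_R .
\end{equation}
So these norms define the usual topology of $\cO$. The set $\Gamma_R$ is
compact and $W_0$-stable, and it avoids the poles of $c_1,\ldots,c_n$. Hence
{\it the $V_j$ are bounded for each norm $\|\cdot\|_R$.}

\begin{prop}\label{basis}
The map $(f_\lambda)\mapsto\sum_\lambda f_\lambda E_\lambda$ is a bijection
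from the rapidly decreasing families onto $\cO$, and the series converge
absolutely and locally uniformly. The same holds for analytic functions of
$(\gamma,x)\in(\CC^\times)^{2n}$ and the products $E_\lambda(x)E'_\mu(\gamma)$,
where $E'$ refers to any second set of parameters as in Section 2.
\end{prop}
\begin{proof}
For $f=\sum f_\lambda E_\lambda\in\cA$ put
$N_R(f)=\sum|f_\lambda|R^{|\lambda|}$. We claim that for each $R>1$ there is
$S>1$ with
\[
\|E_\lambda\|_R\leq S^{|\lambda|},\qquad N_R(x^\mu)\leq S^{|\mu|}.
\]
Solving \eqref{pieri} for $E_{r_j\lambda}$ and using (A) gives
$\|E_{r_j\lambda}\|_R\leq\mathrm{const}\cdot\|E_\lambda\|_R$. With (B) this
proves the first bound. By \eqref{pieri} and (A) the $V_j$ are also bounded
for $N_R$. So are their inverses, which differ from them by constants, and
therefore so are the $x_i^{\pm1}$. This proves the second bound.

Together with \eqref{cauchy} the two bounds give
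\[
\|f\|_R\leq N_S(f),\qquad
N_R(f)\leq\sum_\mu|\hat f_\mu|S^{|\mu|}\leq3^n\|f\|_{2S}\qquad(f\in\cA).
\]
So $\cA$ has the same completion for the two families of norms, which is the
assertion. In two sets of variables use $\Gamma_R\times\Gamma_R$ and the
weights $R^{|\lambda|+|\mu|}$. The two bounds multiply, and the argument is
unchanged.
\end{proof}

\section{The Cherednik kernels}

Let $\cK$ be the space of meromorphic functions $\fK(\gamma,x)$ such that
$G_{\sigma\tau}(\gamma)^{-1}G_\tau(x)^{-1}\fK(\gamma,x)$ is analytic on
$(\CC^\times)^{2n}$. We look for $\fK\in\cK$ with
\begin{equation}\label{kernel}
\bigl(X\fK(\gamma,\cdot)\bigr)(x)=\bigl(\psi(X)\fK(\cdot,x)\bigr)(\gamma)
\qquad(X\in\cH).
\end{equation}
A tilde will indicate that the parameters are $\alpha_\sigma$ and the variable
is $\gamma$. The $X$ satisfying \eqref{kernel} form a subalgebra. By
\eqref{psi}, the system \eqref{kernel} is therefore equivalent to
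\begin{equation}\label{gens}
V_j\fK=\wt T_j\fK,\qquad T_j\fK=\wt V_j\fK\qquad(0\leq j\leq n).
\end{equation}

\subsection{The recurrence}
Put $\Phi_\lambda=G_\tau E_\lambda^\tau$, so that
$\wt\Phi_\lambda=G_{\sigma\tau}(\gamma)E_\lambda^{\sigma\tau}(\gamma)$.
Put also $z_\lambda=v_\lambda^\tau$ and
\[
k_i=c_i^{\tau\sigma}\quad(1\leq i\leq n),\qquad
k_0(z)=\frac{\xi(1-t_0u_n\xi)}{1-\xi^2}\quad\text{with }\xi=q^{1/2}/z_1 .
\]
The points $z_\lambda$ and the functions $k_1,\ldots,k_n$ involve neither
$t_0$ nor $u_n$, and $k_0$ involves only their product. So $\sigma$ fixes all
of them.

\begin{lem}\label{compare}
The solutions $\fK\in\cK$ of \eqref{kernel} are exactly the series
$\sum_\lambda m_\lambda\Phi_\lambda\wt\Phi_\lambda$ with rapidly decreasing
coefficients satisfying
\begin{equation}\label{rec}
m_\lambda k_j(z_\lambda)=m_{r_j\lambda}k_j(z_{r_j\lambda})
\qquad(\lambda\in\Lambda,\ 0\leq j\leq n).
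\end{equation}
\end{lem}
\begin{proof}
By Proposition \ref{basis}, every $\fK\in\cK$ has a unique expansion
$\sum m_{\lambda\mu}\Phi_\lambda\wt\Phi_\mu$ with rapidly decreasing
coefficients. The operators below act termwise, with matrix entries of at most
exponential growth, so we may compare coefficients.

Let $D_i=G_\tau(Y_i^\tau)^{-1}G_\tau^{-1}$, so that
$D_i\Phi_\lambda=z_{\lambda,i}\Phi_\lambda$. Lemma \ref{gauss}{\bf a)} gives
\[
D_1=q^{1/2}T_0V_0,\qquad D_{i+1}=T_iD_iT_i .
\]
Hence $\psi(D_i)=D_i^\sigma$ by \eqref{psi}. A solution thus satisfies
$D_i\fK=\wt D_i\fK$, which forces $m_{\lambda\mu}=0$ for $\lambda\neq\mu$.

Now let $\fK=\sum m_\lambda\Phi_\lambda\wt\Phi_\lambda$. Fix $j$, write
$\lambda'=r_j\lambda$, and let $\delta_\lambda$ be the left side of
\eqref{rec} minus the right side. For $j\geq1$, formula \eqref{pieri} for
$\alpha_\tau$ and $\alpha_{\sigma\tau}$ gives
\[
(T_j-\wt T_j)\fK=t_j^{-1}\sum_\lambda\delta_\lambda\,
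\Phi_{\lambda'}\wt\Phi_\lambda .
\]
For $j=0$ put $\xi=q^{1/2}/z_{\lambda,1}$ and $[y]=y-y^{-1}$. Passing from
$\lambda$ to $\lambda'$ inverts $\xi$. We have
\begin{align*}
V_0\Phi_\lambda&=\frac{[u_n]+[t_0]\xi}{1-\xi^2}\,\Phi_\lambda+
k_0(z_\lambda)\Bigl(\frac1{t_0}+\frac1{u_n\xi}\Bigr)\Phi_{\lambda'},\\
T_0\Phi_\lambda&=\frac{[t_0]+[u_n]\xi}{1-\xi^2}\,\Phi_\lambda+
k_0(z_\lambda)\Bigl(\frac1{u_n}+\frac{\xi}{t_0}\Bigr)\Phi_{\lambda'}.
\end{align*}
The first line is \eqref{pieri} for $\alpha_\tau$. The second follows from it,
because $T_0=q^{-1/2}D_1(V_0-[u_n])$ and $q^{-1/2}D_1$ multiplies
$\Phi_\lambda$ by $\xi^{-1}$ and $\Phi_{\lambda'}$ by $\xi$. The formulas for
$\wt V_0$ and $\wt T_0$ arise by exchanging $t_0$ and $u_n$. So the diagonal
terms cancel in \eqref{gens}, and
\begin{align*}
(V_0-\wt T_0)\fK&=\sum_\lambda\Bigl(\frac1{t_0}+\frac1{u_n\xi}\Bigr)
\delta_\lambda\,\Phi_{\lambda'}\wt\Phi_\lambda,\\
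(T_0-\wt V_0)\fK&=\sum_\lambda\Bigl(\frac1{u_n}+\frac{\xi}{t_0}\Bigr)
\delta_\lambda\,\Phi_{\lambda'}\wt\Phi_\lambda .
\end{align*}
The factors in parentheses are nonzero by genericity. Hence \eqref{gens} is
equivalent to \eqref{rec}.
\end{proof}

\begin{lem}\label{solve}
The recurrence \eqref{rec} has a unique solution with $m_0=1$, and every
solution is a multiple of it. It is rapidly decreasing.
\end{lem}
\begin{proof}
For $r_j\lambda\neq\lambda$ the recurrence prescribes the finite nonzero ratio
\[
m_{r_j\lambda}/m_\lambda=k_j(z_\lambda)/k_j(r_jz_\lambda).
\]
So a solution is determined by $m_0$. For existence, let $w_\lambda\in\cW$ be
the shortest element sending $0$ to $\lambda$. Define $m_\lambda$ as the
product of the ratios along the path given by a reduced expression
$w_\lambda=r_{j_l}\cdots r_{j_1}$. The ratio for $r_j$ is a function of the
simple root $\beta_j$, written multiplicatively as $\beta_0=q^{1/2}/z_1$,
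$\beta_i=z_i/z_{i+1}$, $\beta_n=z_n$. Conjugate simple roots have the same
function. Thus the $p$th factor depends only on the root
$\beta_{j_p}\circ r_{j_{p-1}}\cdots r_{j_1}$, through its orbit and its value
at $z_0$. These roots are the inversions of $w_\lambda$, so the choice of
reduced expression does not matter. If $r_j\lambda\neq\lambda$, then
$w_{r_j\lambda}=r_jw_\lambda$, as always for shortest coset representatives.
Hence \eqref{rec} holds.

The ratios with $j\geq1$ are bounded, by (A) for $\alpha_\tau$. The ratio with
$j=0$ is $\xi(1-t_0u_n\xi)/(t_0u_n-\xi)$. Here $\xi q^{-\lambda_1}$ lies in a
finite set, so this ratio is $O(q^{\lambda_1})$ for $\lambda_1\geq0$. The path
(B) now gives
$|m_\lambda|\leq S^{|\lambda|}q^{\sum_i|\lambda_i|(|\lambda_i|-1)/2}$ for some
$S$.
\end{proof}

From now on $m_\lambda$ denotes the solution with $m_0=1$.

\subsection{Inverted parameters}
Let $(If)(x)=f(x^{-1})$. Let $T_{w_0}$ and $t_{w_0}$ be the products of the
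$T_i$ and of the $t_i$ along a reduced expression of the longest element
$w_0\in W_0$, and put $\Xi=t_{w_0}IT_{w_0}^{-1}$. The last formula of the next
lemma is known, cf.\ \cite[(3.3.26)]{C3} and \cite[\S2.3]{St4}.

\begin{lem}\label{invert}
$T_j^\ddagger I=IT_j^{-1}$, $\ V_j^\ddagger\,\Xi=\Xi\,V_j^{-1}$ and
$\ \Xi E_\lambda=E_\lambda^\ddagger$.
\end{lem}
\begin{proof}
The first identity follows from $c_j^\ddagger(x^{-1})=t_j^{-2}c_j(x)$. Since
$w_0=-1$, the operator $T_{w_0}$ commutes with $T_1,\ldots,T_n$. This gives
the second identity for $j\geq1$. Moreover $T_{w_0}=UT'$ with $T'$ a word in
$T_2,\ldots,T_n$, and $T'$ commutes with $x_1$ and $U$. Hence
\[
V_0^\ddagger I=Ix_1U=IU^{-1}V_0^{-1}U=IT_{w_0}^{-1}V_0^{-1}T_{w_0},
\]
which is the case $j=0$. It follows that the $\Xi E_\lambda$ satisfy
\eqref{pieri} for $\alpha_\ddagger$, where $v_\lambda^\ddagger=v_\lambda^{-1}$.
As $\Xi1=1$, they are the $E_\lambda^\ddagger$.
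\end{proof}

\subsection{Existence and uniqueness}

\begin{thm}\label{existence}
{\bf a)} The solutions in $\cK$ of \eqref{kernel} are the multiples of the
nonzero kernel
\[
\fK(\gamma,x)=G_{\sigma\tau}(\gamma)G_\tau(x)\sum_{\lambda\in\Lambda}
m_\lambda E_\lambda^\tau(x)E_\lambda^{\sigma\tau}(\gamma).
\]
{\bf b)} The solutions in the same space $\cK$ of \eqref{kernel}, with
$\cH_\ddagger$ and $\psi_\ddagger$ in place of $\cH$ and $\psi$, are the
multiples of the nonzero kernel
\[
\bigl(\Xi\wt I\fK\bigr)(\gamma,x)=G_{\sigma\tau}(\gamma)G_\tau(x)
\sum_{\lambda\in\Lambda}
m_\lambda E_\lambda^{\ddagger\tau}(x)E_\lambda^{\sigma\tau}(\gamma^{-1}).
\]
Both sums converge absolutely and locally uniformly on $(\CC^\times)^{2n}$.
\end{thm}
\begin{proof}
{\bf a)} Combine Lemmas \ref{compare} and \ref{solve} with Proposition
\ref{basis}.\\
{\bf b)} The operator $\Xi\wt I$ is a bijection of $\cK$. By Lemma
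\ref{invert} it matches the solutions of the first family of equations
\eqref{gens} for $\alpha$ with those for $\alpha_\ddagger$. The bijection
$I\wt\Xi$ does the same for the second family. On solutions of the first
family $T_{w_0}$ and $\wt T_{w_0}$ agree, because $w_0^{-1}=w_0$, and so the
two bijections agree. Hence $\Xi\wt I$ matches the full solution spaces. The
series follows from Lemma \ref{invert} for $\alpha_\tau$, since $\Xi^\tau=\Xi$.
\end{proof}

\subsection{Polynomial reduction and duality}
By genericity $G_{\sigma\tau}$ is regular and nonzero on the orbit $\cW v_0$,
so kernels in $\cK$ can be specialized there.

\begin{thm}\label{reduction}
The kernel $\fK$ has a unique multiple $\fE$ with $\fE(v_0,v_0^\sigma)=1$.
The normalized Cherednik kernels $\fE$ and $\fE_\ddagger=\Xi\wt I\fE$ have the
following properties.\\
{\bf a)} $\fE(v_\lambda,\cdot)=E_\lambda$ and
$\fE_\ddagger(v_\lambda^{-1},\cdot)=E_\lambda^\ddagger$ for all
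$\lambda\in\Lambda$.\\
{\bf b)} $\fE(\gamma,x)=\fE_\sigma(x,\gamma)$ and
$\fE_\ddagger(\gamma,x)=\fE_{\ddagger\sigma}(x,\gamma)$.
\end{thm}
\begin{proof}
For $1\leq i\leq n$ we have $c_i^\sigma(v_0)=0$ or $r_iv_0=v_0$ (the latter
when $t=1$ and $i<n$). So $(\wt T_ig)(v_0)=t_ig(v_0)$ for all
$g\in\cO G_{\sigma\tau}$, and consequently
\[
(\wt V_0g)(v_0)=v_{0,1}^{-1}\,t_n^{-1}t^{2-2n}g(v_0)=t_0\,g(v_0).
\]
By the second family in \eqref{gens}, the function $f=\fK(v_0,\cdot)$
satisfies $T_jf=t_jf$ for all $j$. It is therefore $\cW$-invariant, and
constant by Lemma \ref{gauss}{\bf b)}. Since $v_0^{\sigma\tau\sigma}=v_0$, we
have $E_\lambda^{\sigma\tau}(v_0)=1$ and
\[
f=G_{\sigma\tau}(v_0)\,G_\tau\sum_\lambda m_\lambda E_\lambda^\tau .
\]
This is nonzero, because $m_0=1$ and expansions are unique. So $\fE=\fK/f$,
and $\fE(v_0,\cdot)=1$.

If $r_j\lambda\neq\lambda$, the equation $V_j\fE=\wt T_j\fE$ at
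$\gamma=v_\lambda$ is the recursion \eqref{pieri} for the functions
$\fE(v_\lambda,\cdot)$. Hence $\fE(v_\lambda,\cdot)=E_\lambda$, and applying
$\Xi$ completes {\bf a)}.

The space $\cK$, the system \eqref{gens} and the normalization are unchanged
under the exchange of $(\alpha,x)$ with $(\alpha_\sigma,\gamma)$. This proves
{\bf b)} for $\fE$. For $\fE_\ddagger$ use $\Xi\wt I\fE=I\wt\Xi\fE$.
\end{proof}

\begin{rem}
The series in Theorem \ref{existence} are those of \cite[Cor.~5.15]{St3}, up
to a constant. The coefficients used there are
$G_{\tau\sigma\tau}(z_\lambda)$ times the inverse quadratic norms of the
$E_\lambda^\tau$. These inverse norms satisfy \eqref{rec} with
$c_0^{\tau\sigma}$ in place of $k_0$, by \cite[Prop.~8.9, Thm.~8.10]{St1}, and
$G_{\tau\sigma\tau}k_0/c_0^{\tau\sigma}$ is $r_0$-invariant. The constant $f$
equals $G_{\sigma\tau}(v_0)G_\tau(v_0^\sigma)\sum_\lambda m_\lambda$. The sum
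of \cite{vD} expresses it as a product, which we neither need nor reprove.
\end{rem}

\section{The Askey-Wilson function transform}

Now let $n=1$, and let $e\in\CC^\times$ be such that $t_0,u_0,t_1,u_1,e$ are
generic in the sense of Section 2. Write $\theta(y)=(y,q/y)_\infty$, with
several arguments denoting a product, so that $\theta(q/y)=\theta(y)$ and
$\theta(qy)=-\theta(y)/y$. We extend the involution $\sigma$ by
$e_\sigma=-q^{1/2}/u_0t_1e$. A function $g$ is {\it even} if $Ig=g$.

\subsection{The bilinear form and the transforms}
Put
\[
\vartheta_e(x)=\theta(ex,e/x),\qquad
\omega_c(x)=\frac{\theta(x^2)}{(ax,qa/x,bx,qb/x,cx,c/x)_\infty},\qquad
W_e=\frac{\omega_c}{\vartheta_eG_\tau}.
\]
From the products one reads off that $c_jW_e$ is $r_j$-invariant for $j=0,1$.
The transforms will act on
\[
M_e=\cA g_0\oplus\cA g_1,\qquad g_0=\vartheta_eG_\tau,\qquad g_1=G_\tau .
\]
As in \cite{St3}, the first summand is called {\it classical} and the second
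{\it strange}. We have $g_0=(\vartheta_e/\vartheta_d)G^{-1}$, and
$\vartheta_e/\vartheta_d$ is $\cW$-invariant. So Lemma \ref{gauss}{\bf a)}, for
$\alpha_\tau$ and for $\alpha$, shows that both summands are $\cH$-stable and
that
\begin{equation}\label{eigen}
T_0^{-1}x\,g_0=q^{1/2}u_0\,g_0,\qquad xT_0^{-1}g_1=q^{1/2}u_0\,g_1 .
\end{equation}
Each of these equations prescribes $r_0g/g$. It therefore determines its even
solution $g$ up to a $\cW$-invariant factor.

For small $\epsilon>0$ let $C_\epsilon=C_\epsilon^{-1}$ be a positively
oriented Jordan contour around $0$. It is to enclose $pq^{\NN}$ for
$p=a,b,c,q/d$, and to enclose $eq^l$ ($l\in\ZZ$) exactly when
$|eq^l|<1/\epsilon$. For $g,h\in\cO G_\tau$ define
\[
B_e(g,h)=\lim_{\epsilon\searrow0}\frac1{2\pi i}\int_{C_\epsilon}
g(x)h(x)W_e(x)\frac{dx}x .
\]
This is $\langle g,Ih\rangle_e$ in the notation of \cite{St3}. Let
$\Omega=\cW e=(eq^{\ZZ})^{\pm1}$. Call $h\in\cO G_\tau$ {\it moderate} if its
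values at $(eq^l)^{\pm1}$ grow at most exponentially in $|l|$. As in (A), the
functions $c_j^{\pm1}$ are bounded on $\Omega$. So the moderate functions form
an $\cH$-module, which contains $\cA$ and $M_e$.

\begin{lem}\label{form}
{\bf a)} Let $g\in M_e$ and let $h$ be moderate. Then $B_e(g,h)$ is an integral
over a fixed contour plus an absolutely convergent sum of residues at points
of $\Omega$. The residues vanish if $g$ is classical. Moreover
$B_e(Xg,h)=B_e(g,Xh)$ for $X=T_0,T_1,x$.\\
{\bf b)} The function $G_{\sigma\tau}(\gamma)^{-1}\fE(\gamma,\cdot)$ is
moderate, locally uniformly in $\gamma$.
\end{lem}
\begin{proof}
{\bf a)} The residues of $W_e/x$ on $\Omega$ grow at most exponentially,
because $c_jW_e$ is $r_j$-invariant. At $(eq^l)^{\pm1}$ the function $g_0$
vanishes, and $g_1$ is $O(S^{|l|}q^{l^2/2})$ for some $S$. This gives the first
two assertions. Next,
\[
\bigl((T_jg)h-g(T_jh)\bigr)W_e=t_j^{-1}(r_j\phi-\phi),\qquad
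\phi=g\,(r_jh)\,c_jW_e .
\]
Integrating $r_j\phi$ over $C_\epsilon$ amounts to integrating $\phi$ over
$r_jC_\epsilon$, positively oriented. For $j=1$ this is $C_\epsilon$. For $j=0$
it is $qC_\epsilon$, and the poles of $\phi$ outside $\Omega$ lie in
$pq^{1+\NN}$ or $p^{-1}q^{-\NN}$ with $p=a,b,c,q/d$. These are on the same side
of both contours. The two integrals thus differ by the residues at two points
of $\Omega$. The points tend to $0$ and $\infty$ as $\epsilon\searrow0$, so the
residues tend to zero.\\
{\bf b)} The equation $T_j\fE=\wt V_j\fE$ reads
\[
\fE(\cdot,r_jx)=\fE(\cdot,x)+t_jc_j(x)^{-1}(\wt V_j-t_j)\fE(\cdot,x).
\]
So each step in $\Omega$ increases $\|G_{\sigma\tau}^{-1}\fE(\cdot,x)\|_R$ by
at most a constant factor.
\end{proof}

We can therefore define $\cJ_e,\cF_e:M_e\to\cO G_{\sigma\tau}$ by
\[
(\cJ_eg)(\gamma)=B_e\bigl(g,\fE(\gamma,\cdot)\bigr),\qquad
(\cF_eg)(\gamma)=B_e\bigl(g,I\fE_\ddagger(\gamma^{-1},\cdot)\bigr).
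\]
The map $\cF_e$ is the nonsymmetric Askey-Wilson function transform. Its
kernel is $t_1T_1^{-1}\fE(\gamma,\cdot)$, by the definition of $\fE_\ddagger$.
Lemma \ref{form} and \eqref{kernel} now give $\cF_e=t_1\cJ_eT_1^{-1}$ and
\begin{equation}\label{inter}
\cJ_eT_1=\wt T_1\cJ_e,\qquad
\cJ_eT_0^{-1}=\wt T_1\gamma\,\cJ_e,\qquad
\cJ_e\,x=\wt T_0^{-1}\wt T_1^{-1}\cJ_e .
\end{equation}

\subsection{Two constant terms}
The case $\nu=0$ of the next lemma is a limit of the Askey-Wilson integral. The
case $\nu=1$ is the $q$-Macdonald-Mehta integral of \cite[Thm.~5.5]{St2}.

\begin{lem}\label{constant}
For $\nu=0,1$,
\[
B_e(g_\nu,1)=\frac1{(q,qab,ac,bc)_\infty}
\left(\frac{\theta(abce)}{\theta(ae,be,ce)}\right)^{\nu}.
\]
\end{lem}
\begin{proof}
The integrand $\omega_c\vartheta_e^{-\nu}$ does not involve $d$. Fix $a,b,e$,
call the left side $Z_\nu(c)$, and let $Q_\nu(c)$ be its quotient by the right
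side. Put $L_\nu(p)=B_e(g_\nu,p)$ for $p\in\cA$. By Lemma \ref{form}{\bf a)},
the equations \eqref{eigen} and $T_1g_\nu=t_1g_\nu$ yield
\[
L_0(x-c)=0,\qquad L_1(1-c/x)=0,\qquad L_\nu(x^{-1}-a-b+abx)=0;
\]
the last argument is $t_1(T_1-t_1)$ applied to the function $x$. Hence
\[
Z_\nu(qc)=L_\nu\bigl((1-cx)(1-c/x)\bigr)=(ab)^{-\nu}(1-ac)(1-bc)Z_\nu(c),
\]
which says that $Q_\nu(qc)=Q_\nu(c)$ for generic $c$.

For small $|c|$ the fixed contour can be taken independent of $c$. Then $Z_0$
is analytic, and $Z_1$ is an analytic function plus a series
$\sum_{l\geq l_0}n_l/(ceq^{-l},cq^l/e)_\infty$. Here the $n_l$ are independent
of $c$ and grow at most exponentially. Since
\[
\theta(ce)/(ceq^{-l})_\infty=(-ce)^{-l}q^{l(l+1)/2}(q^{l+1}/ce)_\infty,
\]
the function $\theta(ce)Z_1(c)$ is analytic in a punctured disc around $0$. So
$Q_\nu$ is an elliptic function on $\CC^\times/q^{\ZZ}$ with at most one simple
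pole, hence a constant.

Finally let $c\to1/a$, so that the right side tends to infinity. After the
contour has been moved across the pole $x=c$, the integral stays bounded. The
residue picked up is
\[
\frac{(q/c^2)_\infty}{(q,ac,qa/c,bc,qb/c)_\infty}\,\theta(ce,e/c)^{-\nu},
\]
and its quotient by the right side tends to $1$. Thus $Q_\nu=1$.
\end{proof}

\subsection{The images of the Gaussians}
The dual parameters $\tilde a=t_0t_1$, $\tilde b=-t_1/t_0$, $\tilde c$,
$\tilde d$ satisfy $\tilde a\tilde b=ab$, $\tilde a\tilde c=ac$,
$\tilde a\tilde d=ad$ and
\[
(\tilde ae_\sigma,\ \tilde be_\sigma,\ \tilde ce_\sigma,\ qe_\sigma/\tilde d)
=(d/e,\ q/ce,\ q/be,\ q/ae).
\]
So $\sigma$ fixes the two constants
\[
\rho=\frac{(q/ad)_\infty}{(q,qab,ac)_\infty},\qquad
\eta=\theta(ae,be,ce,qe/d).
\]
The generators of $M_{e_\sigma}^\sigma$ are
$\tilde g_0=\vartheta_{e_\sigma}G_{\sigma\tau}$ and $\tilde g_1=G_{\sigma\tau}$.

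\begin{prop}\label{images}
$\cJ_eg_0=\rho\,\tilde g_1$ and $\cJ_eg_1=\rho\eta^{-1}\tilde g_0$.
\end{prop}
\begin{proof}
By \eqref{inter} both images are even, and
\[
\cJ_eT_0^{-1}x=\wt T_1(\gamma\wt T_0^{-1})\wt T_1^{-1}\cJ_e,\qquad
\cJ_e\,xT_0^{-1}=\wt T_0^{-1}\gamma\,\cJ_e .
\]
So $\cJ_e$ interchanges the two equations \eqref{eigen}, and
$\phi_0=\cJ_eg_0/\tilde g_1$ and $\phi_1=\cJ_eg_1/\tilde g_0$ are even elliptic
functions. The first has no poles and is constant. The second has at most
simple poles at $e_\sigma^{\pm1}$. We evaluate them using
\begin{align*}
G_{\sigma\tau}(\tilde a)^{-1}&=(bc,q/ad)_\infty,&
\vartheta_{e_\sigma}(\tilde a)&=\theta(qe/d,abce),\\
G_{\sigma\tau}(\tilde b)^{-1}&=(qb/d,c/a)_\infty,&
\vartheta_{e_\sigma}(\tilde b)&=\theta(ce,qabe/d).
\end{align*}
At $\gamma=v_0=1/\tilde a$ the kernel is $1$, so Lemma \ref{constant} gives
$\phi_0=\rho$ and $\phi_1(\tilde a)=\rho/\eta$.

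The point $1/\tilde b$ is the other zero of $c_1^\sigma$. As in the proof of
Theorem \ref{reduction}, the function $f=\fE(1/\tilde b,\cdot)$ is even and
satisfies $T_0f=\tilde bt_1^{-1}f=-t_0^{-1}f$. Another even solution is
$h=(cx,c/x)_\infty G_\tau$. Indeed, the operator
$G_\tau^{-1}T_0G_\tau=q^{-1/2}(T_0^\tau)^{-1}x$ has the eigenfunction
$(qx/d,q/dx)_\infty$ with eigenvalue $t_0$, and it is unchanged by the
substitution $t_0\mapsto-1/t_0$, which exchanges $c$ and $q/d$. By Lemma
\ref{gauss}{\bf b)} the quotient $f/h$ is constant, and $f(1/a)=1$ by Theorem
\ref{reduction}. As $h\omega_c=\omega_{q/d}$, Lemma \ref{constant} with $q/d$
in place of $c$ gives
\[
(\cJ_eg_1)(1/\tilde b)=\frac{Z_1(q/d)}{h(a)}
=\frac{\rho}{(qb/d,c/a)_\infty}\,\frac{\theta(qabe/d)}{\theta(ae,be,qe/d)} .
\]
Thus also $\phi_1(\tilde b)=\rho/\eta$. Now $\phi_1-\rho/\eta$ has at most two
poles and the four zeros $\tilde a^{\pm1},\tilde b^{\pm1}$, so it vanishes.
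\end{proof}

\subsection{Inversion and Plancherel formulas}
The symmetric transform acts on the even part $M_e^+$ of $M_e$. Define $B_e^+$
like $B_e$, with the even weight $W_e(x)/c_1(x^{-1})$, and put
\[
\fE^+=\frac{1+t_1T_1}{1+t_1^2}\,\fE,\qquad
(\cF_e^+g)(\gamma)=B_e^+\bigl(g,\fE^+(\gamma,\cdot)\bigr).
\]
Fix a square root of $\eta$, and put $K_e=\sqrt\eta/\rho$ and
$K_e^+=\frac12(1-ab)K_e$. These constants are fixed by $\sigma$.

\begin{thm}\label{inversion}
{\bf a)} The map $K_e\cF_e:M_e\to M_{e_\sigma}^\sigma$ is a bijection with
inverse $K_e\cJ_{e_\sigma}^\sigma$, and
\[
B_{e_\sigma}^\sigma(K_e\cF_eg,K_e\cJ_eh)=B_e(g,h)\qquad(g,h\in M_e).
\]
{\bf b)} The map $K_e^+\cF_e^+:M_e^+\to M_{e_\sigma}^{+,\sigma}$ is a bijection
with inverse $K_e^+\cF_{e_\sigma}^{+,\sigma}$, and
\[
B_{e_\sigma}^{+,\sigma}(K_e^+\cF_e^+g,K_e^+\cF_e^+h)=B_e^+(g,h)
\qquad(g,h\in M_e^+).
\]
\end{thm}
\begin{proof}
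We omit the subscripts $e$ and $e_\sigma$.\\
{\bf a)} By Proposition \ref{images} and \eqref{inter}, the maps $\cJ$ and
$\cF$ send the classical summand of $M$ into the strange summand of
$M^\sigma$, and the strange summand into the classical one. Consider
\[
P=\cJ^\sigma\cF=\cF^\sigma\cJ=t_1T_1^{-1}\cJ^\sigma\cJ .
\]
Applying \eqref{inter} twice gives $\cJ^\sigma\cJ x=T_1xT_1^{-1}\cJ^\sigma\cJ$,
so $P$ commutes with $x$. It multiplies $g_0$ and $g_1$ by
$\rho^2/\eta=K^{-2}$. Hence $P=K^{-2}$. With the same identity for the dual
parameters, this proves the inversion formula.

Let $g\in M$ and $f\in M^\sigma$. If $g$ or $f$ is classical, then
\begin{equation}\label{fubini}
B^\sigma(\cJ g,f)=B(g,\cJ^\sigma f).
\end{equation}
Indeed, by duality the two sides are the same double integral, taken in the
two orders. By Lemma \ref{form}, one integration is over a compact contour, and
the other converges uniformly with respect to the variable on that contour.

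If $h$ is classical, \eqref{fubini} gives $B^\sigma(\cF g,\cJ h)=B(Pg,h)$. If
$h$ is strange, then $\cJ h$ is classical, and \eqref{fubini} gives
\[
B^\sigma(\cF g,\cJ h)=B(t_1T_1^{-1}g,\cJ^\sigma\cJ h)=B(g,Ph).
\]
In both cases the result is $K^{-2}B(g,h)$.\\
{\bf b)} Since $c_1(x)+c_1(x^{-1})=1-ab$, we have $B=\frac12(1-ab)B^+$ on even
functions. For even $g$ we have $T_1g=t_1g$, and hence
$K\cF g=K\cJ g=K^+\cF^+g$. This function is even by \eqref{inter}. So {\bf b)}
is the restriction of {\bf a)} to even functions.
\end{proof}

\begin{rem}
The $L^2$-version of {\bf b)} in \cite[Thm.~8.18]{St3} is deduced there from
{\bf b)} and the density criterion \cite[Prop.~6.7]{St2}. We have nothing to
add to that step.
\end{rem}

\end{document}
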